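# Regression with shuffled rows: the minimax rate and optimal finite-sample confidence sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $k$ of the $n$ responses in a $p$-dimensional linear regression are attached to the wrong rows, and put $m=n-k$. For all $m\ge C\sqrt{np}$, we show that the minimax squared error for the coefficients is of order
$$\sigma^2\Big(\frac{np}{m^2}+\frac{k}{m\sqrt n}\Big).$$
Below this threshold, uniformly consistent estimation is impossible. A polynomial-time estimator attains the rate without knowing $k$, and it comes with a finite-sample confidence ellipsoid. We also give an explicit distribution-free confidence set for the coefficients and $k$, and we find the sharp exponent for detecting mismatches. No separation condition is needed.

## 1. The problem and previous results

We observe $(X_i,Y_i)\in\mathbb R^p\times\mathbb R$, $1\le i\le n$, with
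$$Y_i=a_0+X_{\pi(i)}^\top\beta+\varepsilon_i .$$
The $X_i$ are i.i.d. The $\varepsilon_i$ are i.i.d., independent of the $X_i$, and satisfy $\mathbb E\operatorname{sgn}\varepsilon=0$. For continuous noise, the last condition only fixes the intercept. The unknown permutation $\pi$ is fixed. It moves $k$ indices and fixes $m=n-k$.

When second moments exist, write $\Sigma=\operatorname{Cov}X$, $\|b\|_\Sigma^2=b^\top\Sigma b$ and $\sigma^2=\operatorname{Var}\varepsilon$. The signal-to-noise ratio is $s=\|\beta\|_\Sigma/\sigma$.

Ota and Imaizumi (arXiv:2601.14872) ask for finite-sample confidence sets for $\beta$ and tests for $k$. They build a list of candidate permutations, and their coverage bound loses the probability that the list misses $\pi$. When mismatches are present, they control this loss through separation of the signals.

For a Gaussian design with fixed $s$, the signals are not separated. If their sparsity bound is at least $k+2$, swapping the two closest correct rows shows that their $nC_{\min}$ tends to zero. Their main error bound then equals one unless the number of repro samples exceeds $n^{(n-p-1)/2}$. They prove no bound on width or power.

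The best other results I know are the following. They are cited from memory, without a literature search.

- **Estimation.** Slawski and Ben-David (2019) obtain squared error $\sigma^2(p+k)/n$ up to logarithms. Outlier-robust regression gives $\sigma^2(p/n+k^2/n^2)$ up to logarithms (Dalalyan and Thompson, 2019; see also Gao, 2020). Both require $k/n$ to be small.
- **Inference.** Slawski, Diao and Ben-David (2021) give asymptotic pseudo-likelihood intervals. Lahiri and Larsen (2005) and Chambers (2009) correct the bias when linkage probabilities are supplied. Under arbitrary contamination of unknown proportion, even intervals for a Gaussian mean must have length of order at least $1/\sqrt{\log n}$ (Luo and Gao, 2024).
- **Recovering $\pi$.** This requires $s$ to be polynomially large in $n$ (Pananjady, Wainwright and Courtade, 2018; Lufkin, Wu and Xu, 2024).

## 2. New results

Call a model **$L$-regular** if $\Sigma$ is invertible, $\sigma>0$, and the following hold.

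1. $\Sigma^{-1/2}(X-\mathbb EX)$ has sub-Gaussian norm at most $L$.
2. $\mathbb E\big|((X-\mathbb EX)^\top\beta)^2-\|\beta\|_\Sigma^2\big|\ge\|\beta\|_\Sigma^2/L$.
3. $\mathbb E\varepsilon^4\le L^4\sigma^4$, and $L^{-1}\min(1,|u|/\sigma)\le|\mathbb E\operatorname{sgn}(\varepsilon+u)|\le L|u|/\sigma$ for all real $u$.

Every **Gaussian model**, meaning one with nondegenerate Gaussian $X$ and $\varepsilon$, is $2$-regular. Let $\hat\Sigma$ be the sample covariance of the $X_i$, with divisor $n$.

**Theorem 1 (estimator and ellipsoid).** For every $L$ and $\alpha\in(0,1)$ there are constants $A,C$ with the following property. The algorithm of Section 5 uses only the data and $A$, and returns $(\hat\beta,\hat R)$. For every $L$-regular model, every $\pi$ and every $n\ge Cp$, with probability at least $1-\alpha$:

(a) $\|\hat\beta-\beta\|_{\hat\Sigma}\le\hat R$.

(b) If $m\ge C\sqrt{np}$, then
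$$\|\hat\beta-\beta\|_\Sigma^2\le C\sigma^2\Big(\frac{np}{m^2}+\frac{k}{m\sqrt n}\Big).$$

(c) If $m\min(1,s)\ge C\sqrt{np}$, then
$$\hat R\le C\sigma\frac{\sqrt n}{m}\Big(\sqrt p+\frac1s\Big).$$

These guarantees are reached within $O(np^2+n^2\log^2(n+s))$ arithmetic operations.

**Theorem 2 (matching lower bounds).** Let $1\le M\le n$ and $K=n-M$.

(a) For every estimator there are a Gaussian model and a $\pi$ with $k\le K$ under which, with probability at least $1/4$,
$$\|\hat\beta-\beta\|_\Sigma^2\ge c\,\sigma^2\min\Big\{1,\ \frac{np}{M^2}+\frac{K}{M\sqrt n}\Big\}.$$
Here $c>0$ is an absolute constant.

(b) Let $s\le\bar s$ and $M\min(1,s)\ge\sqrt{np}$. Take any confidence set with coverage $0.95$ for all Gaussian models and all $\pi$. Under some Gaussian model with $k\le K$ and signal-to-noise ratio in $[s/2,2s]$, its $\Sigma$-diameter is, with probability at least $1/4$, at least
$$c(\bar s)\,\sigma\frac{\sqrt n}{M}\Big(\sqrt p+\frac1s\Big).$$

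**Theorem 3 (distribution-free inference).** Let $\mathcal J_\alpha\subset\mathbb R^p\times\{0,\dots,n\}$ be the explicit set of Section 4.

(a) For every $n\ge2$, every $\pi$, and all laws of $X$ and $\varepsilon$ allowed in Section 1,
$$\mathbb P\{(\beta,k)\in\mathcal J_\alpha\}\ge1-\alpha .$$
No moments are required, and the bound holds conditionally on the unordered design rows.

(b) Let the model be $L$-regular with $s>0$, and let $m\ge C\sqrt{np}$, where $C=C(L,\alpha,\delta)$. With probability at least $1-\delta$, every $(\beta',k')\in\mathcal J_\alpha$ satisfies
$$\|\beta'-\beta\|_\Sigma\le C\sigma(1+s^{-1})\sqrt{np}/m .$$
If $m\ge C(1+s^{-2})\sqrt{np}$, it also satisfies $|k'-k|\le C(1+s^{-2})\sqrt{np}$.

Rejecting when $\mathcal J_\alpha$ has no point with $k'\le k_0$ is therefore a level-$\alpha$ test of $k\le k_0$.

**Theorem 4 (detecting mismatches).** Fix $p$ and a Gaussian model with $s>0$, and put
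$$\zeta_*=\min\Big\{\frac12,\ 1-\frac{s}{\sqrt{1+s^2}}\Big\}.$$
For $0<\zeta<1$, consider testing $k=0$ against $n^\zeta\le k\le n/2$.

- If $\zeta>\zeta_*$, a test that has finite-sample level $\alpha$ in all Gaussian models has worst-case power tending to one.
- If $\zeta<\zeta_*$, every test with size tending to zero has worst-case power tending to zero, even when the model parameters are known.

**Consequences.** If $s\ge1$ and any fixed fraction of the rows is correct, say 1%, both confidence sets have diameter $O(\sigma\sqrt{p/n})$. This is the order achieved by an oracle who knows $\pi$. Uniformly over all $s$, and for $k\le0.99n$, the oracle estimation rate is attainable exactly when $k\lesssim p\sqrt n$. For fixed $p$ and $k=n/2$, the minimax error is of order $\sigma n^{-1/4}$.

**Scope.**

- The permutation may not depend on the data. Coverage is averaged over the order of the rows, whereas Ota and Imaizumi condition on the ordered design. Without sparsity, some such restriction is necessary: if negating the design only permutes its rows, a set valid for that ordered design and all $\pi$ cannot distinguish $\beta$ from $-\beta$.
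- The radius in Theorem 1(c) is optimal for bounded $s$ by Theorem 2(b), and for $s\ge1$, $m\asymp n$ by the oracle bound. I do not claim it is optimal when both $s\to\infty$ and $m/n\to0$.
- The constants are conservative. Those defining $\mathcal J_\alpha$ are explicit, but I have not computed $A$.

## 3. Removing the permutation

The method never estimates $\pi$. A mismatched row behaves like an independent pair $(X,Y)$, and the average over all $n^2$ cross pairs estimates that law. Subtracting the right multiple of this average leaves a single scalar nuisance parameter. For least squares, this is the classical attenuation effect (Neter, Maynes and Ramanathan, 1965; Chambers, 2009). We identify the scalar from second moments. We then apply the correction to a sign score, so that the error scales with $\sigma$ rather than with the spread of $Y$.

**Notation.** For arrays indexed by $1,\dots,n$, a bar denotes the average, and
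$$|f|_q=\big(\overline{\|f\|^q}\big)^{1/q},\qquad \operatorname{cov}(f,h)=\overline{fh}-\bar f\,\bar h,\qquad (h_\pi)_i=h_{\pi(i)}.$$
Put
$$\eta=\sqrt{p/n},\qquad \rho=1-\frac{k}{n-1}=\frac{m-1}{n-1}.$$
The standardized data are
$$x_i=\hat\Sigma^{-1/2}(X_i-\bar X),\qquad z_i=(1,x_i),\qquad y_i=Y_i-\bar Y,\qquad \hat\tau=|y|_2 .$$
Thus $\overline{zz^\top}=I$. We also use the unobserved quantities
$$\theta=\hat\Sigma^{1/2}\beta,\quad \ell=\|\theta\|,\quad v=\theta/\ell,\quad t_i=x_i^\top\theta,\quad \varepsilon^*_i=\varepsilon_{\pi^{-1}(i)},\quad e_i=\varepsilon_i^*-\bar\varepsilon .$$
With $y^*=t+e$, we have $y=y^*_\pi$.

Define $g^b_i=\operatorname{sgn}((x_i^\top b)^2-\|b\|^2)$. For a unit vector $u$, let
$$\kappa(u)=|(x^\top u)^2-1|_1=\operatorname{cov}(g^u,(x^\top u)^2).$$
If $\ell>0$, the array $(x^\top u)^2-(x^\top v)^2$ has mean zero, and by Cauchy–Schwarz its $|\cdot|_1$ norm is at most $2\|u-v\|$. Hence
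$$\kappa(u)\ge\kappa(v)-2\|u-v\|,\qquad |\operatorname{cov}(g^u,t^2)-\ell^2\kappa(u)|\le2\ell^2\|u-v\|. \tag{1}$$

For $\psi\in\mathbb R^{p+1}$, the corrected sign score is
$$S_r(\psi)=\frac1n\sum_i z_i\operatorname{sgn}(y_i-z_i^\top\psi)-\frac{1-r}{n^2}\sum_{i,j}z_i\operatorname{sgn}(y_j-z_i^\top\psi).$$
Since $\|\overline{zh}\|\le|h|_2$, we have $\|S_r-S_{r'}\|\le|r-r'|$, and $\|S_r\|\le2$ for $r\in[0,1]$. The target is $\psi_*=(-\bar\varepsilon,\theta)$, for which $y_i^*-z_i^\top\psi_*=\varepsilon_i^*$.

**The linkage error.** Let $\xi_i$ be independent random signs, used later to split the sample. The units $U_i=(X_i,\varepsilon_i^*,\xi_i)$ are i.i.d. For a kernel $f$ and a permutation $\varpi$, put
$$\mathrm{Av}_\varpi f=\frac1n\sum_i f(U_i,U_{\varpi(i)}),\qquad \Lambda[f]=\mathrm{Av}_\pi f-\rho\,\mathrm{Av}_{\rm id}f-\frac{1-\rho}{n^2}\sum_{i,j}f(U_i,U_j).$$
Directly from the definitions,
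$$\operatorname{cov}(f,h_\pi)=\rho\operatorname{cov}(f,h)+\Lambda[f_ih_j], \tag{2}$$
$$S_\rho(\psi)=\rho\,\overline{z\operatorname{sgn}(\varepsilon^*+z^\top(\psi_*-\psi))}+\Lambda[z_i\operatorname{sgn}(y_j^*-z_i^\top\psi)]. \tag{3}$$

**Lemma 5.** Condition on the unordered collection of units, on which the vector-valued kernel $f$ may depend. Then
$$\mathbb E\Lambda[f]=0,\qquad \mathbb E\|\Lambda[f]\|^2\le\frac{16}{n}\,\mathbb E\,\mathrm{Av}_\pi\|f\|^2 .$$

*Proof.* Conditionally, the units are in a uniformly random order $\omega$. The term $F_i=f(U_i,U_{\pi(i)})$ is a uniform diagonal entry if $\pi(i)=i$, and a uniform off-diagonal entry otherwise. The first claim follows from $\frac mn-\frac{k}{n(n-1)}=\rho$.

The spectral gap of random transpositions (Diaconis and Shahshahani, 1981) gives, for any function $F$ of $\omega$,
$$\mathbb E\|F-\mathbb EF\|^2\le\frac1{2n}\sum_{a<b}\mathbb E\|F(\omega)-F(\omega\circ(ab))\|^2 .$$
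Take $F=\sum_iF_i$. The transposition $(ab)$ changes only the terms indexed by $I_{ab}=\{a,b,\pi^{-1}a,\pi^{-1}b\}$. The corresponding expectation is therefore at most
$$4\,\mathbb E\Big\|\sum_{i\in I_{ab}}F_i\Big\|^2\le16\sum_{i\in I_{ab}}\mathbb E\|F_i\|^2.$$
Each $i$ lies in at most $2n$ of the sets $I_{ab}$, which gives the second claim. ∎

**Lemma 6.** Let $\phi$ be a fixed kernel with values in $\mathbb R^d$, where $d\le p+1$. Let $\mathcal G$ be a fixed class of $[-1,1]$-valued kernels with VC-subgraph dimension $O(p)$. Suppose that, for every $\varpi$, the matrix $\Phi$ with rows $\phi(U_i,U_{\varpi(i)})$ satisfies $\mathbb E\|\Phi\|_{\rm op}\le D\sqrt n$. Then, for every $\varpi$,
$$\mathbb E\sup_{g\in\mathcal G}\|\mathrm{Av}_\varpi(\phi g)-\mathbb E\mathrm{Av}_\varpi(\phi g)\|+\mathbb E\sup_{g\in\mathcal G}\|\Lambda[\phi g]\|\le CD\eta .$$

*Proof.* Fix the data and take fresh random signs $\xi_i'$. For a unit vector $u$, consider $\sup_g|\sum_i\xi'_i\langle u,\phi_i\rangle g_i|$. Dudley's inequality and the uniform entropy bound for VC classes show that its mean is at most $C\sqrt p\,\|\Phi u\|$. By bounded differences, it is sub-Gaussian about its mean with scale $\|\Phi u\|$. A $1/2$-net of at most $5^d$ unit vectors now gives
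$$\mathbb E_{\xi'}\sup_g\Big\|\sum_i\xi'_i\phi_ig_i\Big\|\le C\sqrt p\,\|\Phi\|_{\rm op}. \tag{4}$$

Colour the indices with three colours so that $i$ and $\varpi(i)$ have different colours whenever they are distinct. Within a colour class, the sets $\{i,\varpi(i)\}$ are disjoint, so the terms are independent. Symmetrization and (4), applied to each class, bound the first supremum.

The double average in $\Lambda$ is the mean of $\mathrm{Av}_\varpi$ over the $n$ cyclic shifts. Since $\mathbb E\Lambda[\phi g]=0$, the second bound follows from the first. ∎

## 4. The distribution-free confidence set

For a candidate $(\beta',k')$, put $b=\hat\Sigma^{1/2}\beta'$ and $r=1-k'/(n-1)$. With the convention $0/0=0$, define
$$W_0=\frac{(\|b\|^2-\hat\tau^2)_+}{\|b\|^2},\qquad W_1=\frac{\|\operatorname{cov}(x,y)-rb\|}{|x|_4\,(|y|_4+\|b\|)},$$
$$W_2=\frac{|\operatorname{cov}(g^b,\ y^2-r(x^\top b)^2)|}{(|y|_4+|x^\top b|_4)^2},\qquad W_3=\min_{a\in\mathbb R}\frac{\|S_r(a,b)\|}{\sqrt{p+1}} .$$
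The confidence set is
$$\mathcal J_\alpha=\Big\{(\beta',k'):\ W_0+W_1^2+W_2^2+W_3^2\le\frac{76}{\alpha(n-1)}\Big\}.$$
If $\hat\Sigma$ is singular, accept every candidate. Membership can be checked in polynomial time, because $a\mapsto S_r(a,b)$ has at most $n^2$ breakpoints.

**Proof of Theorem 3(a).** Work conditionally on the unordered design rows, and evaluate the statistics at $(\beta,k)$.

Given the $X_i$ and the unordered errors, the errors are in uniformly random order. Let $f$ be a function of the design and let $h_i=h(e_i)$. If either array has mean zero, the variance formula for a random permutation gives, under this conditioning,
$$\mathbb E\|\overline{fh}\|^2\le\frac{|f|_2^2\,|h|_2^2}{n-1}. \tag{5}$$

Let $\lambda$ be the empirical correlation of $t$ and $e$, taken as zero if undefined. Then $\hat\tau^2=|t+e|_2^2\ge\ell^2(1-\lambda^2)$. So $\mathbb EW_0\le\mathbb E\lambda^2\le1/(n-1)$.

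By (2) and (3), each remaining numerator is at most the norm of a linkage term plus $\rho$ times a clean-sample term. For $W_3$ we choose $a=-\bar\varepsilon$. The table bounds the conditional $L^2$ norms of these terms, multiplied by $\sqrt{n-1}$.

| Statistic | Linkage bound (Lemma 5) | Clean-sample term | Its bound |
|---|---|---|---|
| $W_1$ | $4\lvert x\rvert_4\lvert y\rvert_4$ | $\operatorname{cov}(x,e)$ | $\lvert x\rvert_2\lvert e\rvert_2$ |
| $W_2$ | $4\lvert y\rvert_4^2$ | $\operatorname{cov}(g^\theta,2te+e^2)$ | $4\lvert t\rvert_2\lvert e\rvert_2+\lvert e\rvert_4^2$ |
| $W_3$ | $4\sqrt{p+1}$ | $\overline{z\operatorname{sgn}\varepsilon^*}$ | $\sqrt{p+1}$ |

The first two clean-sample bounds follow from (5). The third holds given the design, because the signs are independent and centred.

Each bound is measurable for its own conditioning. So each term divided by its bound has $L^2$ norm at most $(n-1)^{-1/2}$. Since $|e|_q\le|y|_q+|t|_q$, the bounds for $W_1$ and $W_3$ are at most $4$ and $1$ times the denominator. As $|\rho|\le1$, this gives $\mathbb EW_1^2,\ \mathbb EW_3^2\le25/(n-1)$.

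For $W_2$, the two bounds are at most $4$ and $5$ times the denominator. In all three cases, the denominator and the clean-sample term are functions of the unordered units, and the linkage term is centred given those units. The cross terms therefore vanish, and we obtain the sharper total
$$\mathbb E(W_0+W_1^2+W_2^2+W_3^2)\le\frac{1+17+41+17}{n-1}=\frac{76}{n-1}.$$
Markov's inequality completes the proof. ∎

## 5. The algorithm

The algorithm returns $(\hat\theta,\hat R)$, and we set $\hat\beta=\hat\Sigma^{-1/2}\hat\theta$. Undefined expressions are given fixed default values.

**Step 1.** Let $\hat\gamma=\operatorname{cov}(x,y)$ and $G=\|\hat\gamma\|$. If $G\le A\eta\hat\tau$, return $(0,2\hat\tau)$.

**Step 2.** Let $\bar y_-$ be the mean of $y_i$ over the indices with $\xi_i=-1$. Compute
$$\hat\gamma_0=\overline{(1-\xi)\,x\,(y-\bar y_-)},\qquad \hat u=\frac{\hat\gamma_0}{\|\hat\gamma_0\|},\qquad \hat q=\frac{\operatorname{cov}((1+\xi)g^{\hat u},y^2)}{\kappa(\hat u)} .$$
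Here $G^2$ estimates $\rho^2\ell^2$ and $\hat q$ estimates $\rho\ell^2$, so $\hat q/G^2$ estimates $1/\rho$. Put
$$\hat w=\max\Big\{1,\frac{\hat q-A\hat\tau^2/\sqrt n}{G^2}\Big\},\qquad \tilde\theta=\hat w\hat\gamma,\qquad \tilde R=A^2\hat\tau\Big(\eta\hat w+\frac{\hat\tau}{G\sqrt n}\Big).$$
If $\|\tilde\theta\|<\hat\tau/2$ or $\tilde R>\hat\tau/A$, return $(\tilde\theta,\tilde R)$.

**Step 3.** Let $\hat r=1/\hat w$. Starting from $\psi_0=0$, use geometrically decreasing steps, as in the subgradient methods of Shor and Goffin:
$$\psi_{j+1}=\psi_j+\frac{\eta h_j}{8}S_{\hat r}(\psi_j),\qquad h_j=A\hat\tau(1-\eta^2/16)^{j/2}.$$
The steps are summable. Let $\hat\psi=(\hat a,\hat\theta)$ be the limit; any sufficiently late iterate will also do. Let $\hat\sigma$ be the infimum of those $h\ge0$ for which the first coordinate of $\hat wS_{\hat r}(\hat a-h,\hat\theta)$ is at least $1/2$. Return $(\hat\theta,\ A^2\hat\sigma\eta\hat w)$.

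## 6. The good event

Both procedures are equivariant. In Sections 6–8 we may therefore assume $\mathbb EX=0$, $\Sigma=I$, $a_0=0$ and $\|\beta\|^2+\sigma^2=1$. Then $\|\beta\|\asymp\min(1,s)$, and $\sigma\ge0.7$ when $s\le1$.

Put $Z=(1,X)$ and $H(\Delta)=\mathbb E[Z\operatorname{sgn}(\varepsilon+Z^\top\Delta)]$. Let $B$ be the standardizing matrix, so that $z_i=BZ_i$.

**Lemma 7.** There are constants $C,c>0$, depending only on $L$ and $\delta$, such that for $n\ge Cp$ and every $\pi$ the following hold with probability at least $1-\delta$.

- **(E1)** $\hat\tau$ and the singular values of $\hat\Sigma^{1/2}$ and $B$ lie in $[0.9,1.1]$. Also $|\bar\varepsilon|+|y|_4\le C$, $|x|_4\le C\sqrt p$ and $\sup_{\|u\|=1}|x^\top u|_4^4\le Cp$. If $\beta\ne0$, then $\kappa(v)\ge c$.
- **(E2)** $\|\hat\gamma-\rho\theta\|+\|\hat\gamma_0-\rho\theta\|\le C\eta$.
- **(E3)** $\sup_{\|u\|=1}|\operatorname{cov}(g^u,y^2)-\rho\operatorname{cov}(g^u,t^2)|\le C\eta$.
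- **(E4)** $|\operatorname{cov}((1+\xi)g^{\hat u},y^2)-\rho\operatorname{cov}(g^{\hat u},t^2)|\le C(n^{-1/2}+\eta\ell^2)$.
- **(E5)** $\sup_\psi\|S_\rho(\psi)-\rho BH(B^\top(\psi_*-\psi))\|\le C\eta$.

*Proof.* All $O_P$ bounds below are uniform over $\pi$ and over $L$-regular models.

*(E1).* Standard sub-Gaussian matrix bounds (Vershynin, *High-Dimensional Probability*, Theorem 4.6.1) give $\|\hat\Sigma-I\|_{\rm op}+\|\bar X\|=O_P(\eta)$ and $\mathbb E\|(Z_i)_{i\le n}\|_{\rm op}\le C\sqrt n$. Chebyshev's inequality gives $\hat\tau=1+O_P(n^{-1/2})$ and, by condition 2, $\kappa(v)\ge1/L-O_P(n^{-1/2})$.

For a unit vector $u$,
$$(X_i^\top u)^4\le C_0p\,(X_i^\top u)^2+\|X_i\|^4\mathbf 1\{\|X_i\|^2>C_0p\}.$$
A net argument gives $\mathbb P(\|X\|>h)\le2\cdot5^pe^{-ch^2}$. So the last term has bounded mean when $C_0$ is large. This proves the uniform fourth-moment bound for $X$, and hence for $x$. The remaining bounds follow from Markov's inequality.

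*(E2).* The bound on $\hat\gamma$ follows from the bound on $\mathbb EW_1^2$ in Section 4. Next,
$$\hat\gamma_0=\hat\gamma-\overline{\xi xy}+\bar y_-\,\overline{\xi x}.$$
Taking second moments over $\xi$ shows that both averages are $O_P(\eta)$. Also $|\bar y_-|\le2\hat\tau$ whenever at least $n/4$ of the signs are negative.

*(E3) and (E4).* Each $g^u$ belongs to the class $X\mapsto\operatorname{sgn}(|a+X^\top b|-1)$, which has VC-subgraph dimension $O(p)$. Write $T_i=X_i^\top\beta$, so that $t^2=T^2-2\bar TT+\bar T^2$. Apply (2) and Lemma 6 with the weights $T_j^2$, $T_j$, $\xi_iT_j^2$ and $\xi_iT_j$. Uniformly in $u$, for $g=g^u$ or $g=(1+\xi)g^u$,
$$\operatorname{cov}(g,t_\pi^2)=\rho\operatorname{cov}(g,t^2)+O_P(\eta\ell^2).$$
By (4), we also have $\sup_u|\operatorname{cov}(\xi g^u,t^2)|=O_P(\eta\ell^2)$.

It remains to replace $t_\pi^2$ by $y^2$. Put $\varepsilon_i'=\varepsilon_i-\mathbb E\varepsilon$ and $N_i=2t_{\pi(i)}\varepsilon_i'+\varepsilon_i'^2-\sigma^2$. Then
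$$y^2=t_\pi^2+N-2\overline{\varepsilon'}\,y+\text{constant}.$$
Given the design, the $N_i$ are independent and centred, and $\mathbb EN_i^2\le C$. Thus, uniformly over arrays $g$ bounded by $2$,
$$\operatorname{cov}(g,y^2-t_\pi^2)=\overline{gN}+O_P(n^{-1/2}).$$
Conditional symmetrization and (4) give $\sup_u|\overline{g^uN}|=O_P(\eta)$. This proves (E3).

For (E4), condition on the design, the signs, and the $\varepsilon_i$ with $\xi_i=-1$. This determines $\hat u$. The array $g=(1+\xi)g^{\hat u}$ is supported on the other indices, where the $N_i$ remain independent and centred. Hence $\overline{gN}=O_P(n^{-1/2})$.

*(E5).* Apply Lemma 6 to both terms of (3), with weight $Z_i$ and the class of signs of affine functions of $(U_i,U_j)$. ∎

We record one consequence. For $V=Z^\top\Delta$, the Paley–Zygmund inequality gives $\mathbb P(|V|\ge\|\Delta\|/2)\ge c$. The function $u\mapsto\mathbb E\operatorname{sgn}(\varepsilon+u)$ has the sign of $u$, so condition 3 gives
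$$\Delta^\top H(\Delta)\ge c\|\Delta\|\min(1,\|\Delta\|/\sigma).$$
On the good event, if $\rho>0$, then for all $r$ and $\psi$, with $d=\|\psi-\psi_*\|$,
$$\langle S_r(\psi),\psi_*-\psi\rangle\ge d\,\big[c\rho\min(1,d/\sigma)-C\eta-|r-\rho|\big]. \tag{6}$$

## 7. Proof of Theorem 1

Work on the good event with $\delta=\alpha$. In the proof of (a), the constants $C,c$ do not depend on $A$, and $A$ is taken large.

**Coverage at Step 1.** We have $\ell\le1.1\le2\hat\tau$.

**Coverage at Step 2.** Now $G>0.9A\eta$. By (E2), $G/2\le|\rho|\ell\le2G$. Hence $|\rho|>1/(n-1)$, which forces $\rho>0$. Put $w=1/\rho\ge1$.

Again by (E2), $\|\hat u-v\|\le C\eta/G\le C/A$. So (1) gives $\kappa(\hat u)\ge c$, and (1) with (E4) gives
$$|\hat q-\rho\ell^2|\le C(n^{-1/2}+\eta\ell).$$
We also have $|wG^2-\rho\ell^2|\le C\eta wG$ and $\ell\le2wG$. Therefore
$$|\hat q-wG^2|\le C(n^{-1/2}+\eta wG).$$
The term subtracted in the definition of $\hat w$ exceeds $Cn^{-1/2}$. It follows that $1\le\hat w\le w+C\eta w/G\le2w$, and that
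$$|\hat w-w|\le\frac{C\eta w}{G}+\min\Big\{w-1,\ \frac{CA}{G^2\sqrt n}\Big\}. \tag{7}$$
Since $\tilde\theta-\theta=(\hat w-w)\hat\gamma+w(\hat\gamma-\rho\theta)$,
$$\|\tilde\theta-\theta\|\le C\eta w+\min\Big\{G(w-1),\ \frac{CA}{G\sqrt n}\Big\}. \tag{8}$$
The first term in (7) is at most $w/2$. Rearranging (7) and using $A\eta/G\le C$ gives
$$\eta w\le2\eta\hat w+\frac{C}{G\sqrt n}\le\frac{C\tilde R}{A^2}. \tag{9}$$
By (8) and (9), $\|\tilde\theta-\theta\|\le C\tilde R/A\le\tilde R$.

**Coverage at Step 3.** If this step is reached, then $\ell\ge\hat\tau/2-\hat\tau/A\ge1/3$, so $G\ge\rho/6$. By (9), $\eta w\le C/A^3$. Then (7) gives
$$|\hat w-w|\le CA\eta w^2\le Cw/A^2,\qquad |\hat r-\rho|\le CA\eta .$$
By (6), for a suitable $d_*=CA\sigma\eta w$, which is at most $\sigma$,
$$\langle S_{\hat r}(\psi),\psi_*-\psi\rangle\ge\eta\|\psi-\psi_*\|\quad\text{whenever }\|\psi-\psi_*\|\ge d_* .$$

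Put $d_j=\|\psi_j-\psi_*\|$ and $D_j=\max(h_j,2d_*)$. We show by induction that $d_j\le D_j$. This holds for $j=0$ by (E1).

- If $d_j\ge D_j/2$, then $d_{j+1}^2\le d_j^2-\eta^2h_jd_j/4+\eta^2h_j^2/16\le d_j^2-\eta^2h_j^2/16\le D_{j+1}^2$.
- If $d_j<D_j/2$, then $d_{j+1}\le D_j/2+h_j/4\le3D_j/4\le D_{j+1}$.

Hence $\|\hat\psi-\psi_*\|\le2d_*\le C\sigma/A^2$.

By (E5), uniformly in $h\ge0$, the coordinate that defines $\hat\sigma$ is within $C/A^2$ of $\mathbb E\operatorname{sgn}(\varepsilon+h+V)$. Here $V=Z^\top B^\top(\psi_*-\hat\psi)$, the expectation is over a fresh pair $(Z,\varepsilon)$, and $\mathbb E|V|\le C\sigma/A^2$. Condition 3 and Markov's inequality give
$$1-\frac{2(L\sigma+\mathbb E|V|)}h\le\mathbb E\operatorname{sgn}(\varepsilon+h+V)\le\frac{L(h+\mathbb E|V|)}{\sigma}.$$
Thus $c\sigma\le\hat\sigma\le C\sigma$, and $2d_*\le\hat R\le CA^2\sigma\eta w$. This proves (a).

**The radius.** Fix $A$, and let constants depend on it. Suppose $m\min(1,s)\ge C_1\sqrt{np}$ with $C_1$ large. Then $w\le2n/m$ and $\rho\ell\ge cC_1\eta$, so the algorithm passes Step 1. Moreover,
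$$\tilde R\le Cw\Big(\eta+\frac1{\ell\sqrt n}\Big)\le\frac C{C_1}\le\frac{\hat\tau}{A}.$$
If Step 3 is reached, then $\hat R\le C\sigma\eta w$. Otherwise $\|\tilde\theta\|<\hat\tau/2$, which gives $\|\beta\|\le0.7$. In that case $\sigma\ge0.7$ and $\ell\asymp s$, so the first bound on $\tilde R$ applies. Both cases give (c).

**The estimation error.** For $s\ge1$, part (b) follows from (a) and (c). Let $s<1$, so that $\sigma\ge0.7$.

- At Step 1 the error is $\ell\le w(G+C\eta)\le C\eta w$.
- At Step 2, bound the minimum in (8) by the geometric mean. The squared error is then at most $C\eta^2w^2+C(w-1)/\sqrt n$.
- At Step 3 the error is at most $C\sigma\eta w$.

Since $w\le2n/m$ and $w-1=k/(m-1)$, this proves (b).

**Running time.** We have $h_j\le d_*$ after $O((n/p)\log(n+s))$ iterations, and every later iterate can replace the limit in the proof. The double sum in $S_r$ needs only ranks among the $y_j$, so one iteration costs $O(np+n\log n)$. Standardization costs $O(np^2)$, and computing $\hat\sigma$ costs $O(n^2\log n)$. ∎

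## 8. Proof of Theorem 3(b)

Work on the good event, and take an accepted candidate with coordinates $(b,r)$. The bound on $W_0$ gives $\|b\|\le2\hat\tau$. The bounds on $W_1$ and $W_2$, together with (E1)–(E3), give
$$\|rb-\rho\theta\|\le C\eta,\qquad |\operatorname{cov}(g^b,\ \rho t^2-r(x^\top b)^2)|\le C\eta. \tag{10}$$

Suppose first that $\rho\ell\ge C_1\eta$ with $C_1$ large. Then $|r|>1/(n-1)$, so $r>0$. The direction $u=b/\|b\|$ satisfies $\|u-v\|\le C\eta/(\rho\ell)$. By (1) and (10),
$$\big|r\|b\|-\rho\ell\big|\le C\eta,\qquad \big|r\|b\|^2-\rho\ell^2\big|\le C\eta .$$
Multiplying the first inequality by $\|b\|$ and comparing with the second gives $\rho\ell\,\big|\|b\|-\ell\big|\le C\eta$. Hence
$$\|b-\theta\|\le\frac{C\eta}{\rho\ell}. \tag{11}$$
If $\rho\ell<C_1\eta$, then (11) holds trivially, because $b$ and $\theta$ are bounded. This proves the bound on $\beta'$ for $s\le1$.

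If $\rho\ell^2/\eta$ is large enough, then (11) gives $\|b\|\ge\ell/2$. Since
$$|r-\rho|\,\|b\|\le C\eta+\rho\,\big|\|b\|-\ell\big|\le C\eta/\ell,$$
we get $|r-\rho|\le C\eta/\ell^2$. This is the bound on $|k'-k|$.

Finally, let $s>1$. Then $\ell\ge c$, so $|r-\rho|\le C\eta$. The bound on $W_3$ gives a point $\psi=(a,b)$ with $\|S_r(\psi)\|\le C\eta$. By (6),
$$\min(1,\|\psi-\psi_*\|/\sigma)\le C\eta/\rho<1.$$
Hence $\|b-\theta\|\le C\sigma\eta/\rho$. ∎

## 9. Proof of Theorem 2

For $\nu=\|\beta\|<1$, take $a_0=0$, $X\sim N(0,I_p)$ and $\varepsilon\sim N(0,1-\nu^2)$. Let $Q_0$ be the standard Gaussian law on $\mathbb R^{p+1}$, and write $u=x^\top\beta/\nu$. By Mehler's formula, a correct pair has $Q_0$-density
$$f_\beta(x,y)=\frac1{\sqrt{1-\nu^2}}\exp\Big\{\frac{2\nu uy-\nu^2(u^2+y^2)}{2(1-\nu^2)}\Big\}=\sum_{j\ge0}\nu^j\mathsf h_j(u)\mathsf h_j(y),$$
where the $\mathsf h_j$ are the orthonormal Hermite polynomials. In particular,
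$$1/f_\beta\le\exp\Big\{\frac{\nu(u^2+y^2)}{2(1-\nu)}\Big\}. \tag{12}$$

Let $Q_{r,\beta}$ have density $1-r+rf_\beta$. Let $P_{r,\beta}$ be the law of the data under the following random $\pi$: put each index in a set $I$ independently with probability $1-r$, and permute $I$ uniformly.

**Lemma 8.**

(i) $1+\chi^2(P_{r,\beta}\|Q_{r,\beta}^n)\le\Gamma:=\prod_{j\ge1}(1-\nu^{2j})^{-1}$. Consequently $P_{r,\beta}(E)^2\le\Gamma\,Q_{r,\beta}^n(E)$ for every event $E$. If $\nu\le1/2$, the total variation distance is at most $\nu$.

(ii) If $\|\beta\|,\|\beta'\|\le\nu_0<1$, then $\mathrm{KL}(Q_{r,\beta'}\|Q_{r,\beta})\le C(\nu_0)\,r^2\|\beta-\beta'\|^2$.

(iii) If $r\beta=r'\beta'\ne0$ and $\|\beta\|,\|\beta'\|\le1/20$, then $\mathrm{KL}(Q_{r',\beta'}\|Q_{r,\beta})\le C\|r\beta\|^2\|\beta-\beta'\|^2$.

Part (i) is the broken-sample calculation of Bai and Hsing (2005); see also Jiao, Wu and Xu (2025). The cancellation in (iii) is the familiar source of $n^{-1/4}$ rates in mixture models (Chen, 1995).

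*Proof.* (i) Both laws are mixtures over $I$ with the same weights. By joint convexity of $\chi^2$, we may fix $I$, with $|I|=N$. The likelihood ratio is then $\frac1{N!}\sum_\varpi\prod_if_\beta(x_{\varpi(i)},y_i)$.

By orthonormality, its second moment is the average over $\varpi$ of
$$\sum_{\mathbf j\in\mathbb N_0^N:\ \mathbf j\circ\varpi=\mathbf j}\nu^{2(j_1+\dots+j_N)} .$$
By Burnside's lemma, this average counts each multiset $\{j_1,\dots,j_N\}$ once. It is therefore at most the partition generating function $\Gamma$. The consequences follow from Cauchy–Schwarz and from $\Gamma-1\le2\nu^2$ for $\nu\le1/2$.

(ii) For $r\le1/2$, the divergence is at most
$$2r^2\,\mathbb E_{Q_0}(f_\beta-f_{\beta'})^2=2r^2\sum_{j\ge1}\|\beta^{\otimes j}-\beta'^{\otimes j}\|^2\le2r^2\|\beta-\beta'\|^2\sum_{j\ge1}j^2\nu_0^{2j-2}.$$
For $r>1/2$, convexity bounds it by the Gaussian divergence $\mathrm{KL}(Q_{1,\beta'}\|Q_{1,\beta})\le C(\nu_0)\|\beta-\beta'\|^2$.

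(iii) Put $\nu'=\|\beta'\|$. The terms with $j\le1$ cancel, so the two densities differ by
$$r\nu\sum_{j\ge2}(\nu'^{\,j-1}-\nu^{j-1})\,\mathsf h_j(u)\mathsf h_j(y).$$
Hypercontractivity gives $\|\mathsf h_j\|_4\le3^{j/2}$, so this difference has $L^4(Q_0)$ norm at most $Cr\nu|\nu'-\nu|$. By (12), the function $(1-r+rf_\beta)^{-1}\le\max(1,1/f_\beta)$ has bounded $L^2(Q_0)$ norm. Cauchy–Schwarz now bounds the $\chi^2$ divergence, and hence the KL divergence. ∎

Set $r_*=100M/(100M+K)$, so that $M/n\le r_*\le100M/n$. If $K=0$, then $I$ is empty. If $K\ge1$, Chebyshev's inequality gives
$$\mathbb P(|I|>K)\le\frac{100}{99^2}\,\frac n{KM}<0.03 .$$
So an event of $P_{r_*,\beta}$-probability at least $0.4$ has probability at least $1/4$ under some fixed $\pi$ with $k\le K$.

**The terms involving $p$.** Take a ball of radius $d=c\min(1,\sqrt{np}/M)$. For part (a), centre it at zero. For part (b), centre it at a point $\beta_0$ with signal-to-noise ratio $s$. For small $c=c(\bar s)$, all its points then have ratio in $[s/2,2s]$.

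The ball contains $D^p$ points at mutual distances at least $d/D$. By (ii), for small $c$ the corresponding laws $Q^n_{r_*,\beta}$ have pairwise KL divergences at most $p$. By Fano's inequality, any rule identifies the true point with average probability at most $2/\log D$. By (i), the average under the laws $P_{r_*,\beta}$ is at most $(2\Gamma/\log D)^{1/2}$. This is at most $1/2$ for a large constant $D$.

Hence, at some point of the packing, an estimator errs by at least $d/(2D)$ with probability at least $1/2$. Likewise, at some point a valid confidence set has diameter at least $d/D$ with probability at least $0.45$.

**The second term in (a).** Suppose that $r_*(1-r_*)\sqrt n\ge1$. Choose
$$\|\beta'\|^2=\frac{c}{r_*(1-r_*)\sqrt n},\qquad \beta=r_*\beta'.$$
By (i), (iii) and Pinsker's inequality, $\mathrm{TV}(P_{1,\beta},P_{r_*,\beta'})\le0.1$ for small $c$. So under one of these two laws, any estimator errs by at least $\|\beta-\beta'\|/2$ with probability at least $0.45$. Here
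$$\|\beta-\beta'\|^2=\frac{c(1-r_*)}{r_*\sqrt n}=\frac{cK}{100M\sqrt n}.$$

Suppose instead that $r_*(1-r_*)\sqrt n<1$. If $r_*\le1/2$, then $M\le2\sqrt n$. If $r_*>1/2$, then $K/(M\sqrt n)\le400/n$. In both cases the Fano bound already suffices.

**The second term in (b).** If $s\ge1/50$, this term is dominated by the first. Otherwise, take $\beta'$ in the direction of $\beta_0$, with
$$\|\beta'\|=\|\beta_0\|+\frac{c\sqrt n}{Ms}\le\frac1{20},\qquad r'=r_*\frac{\|\beta_0\|}{\|\beta'\|}.$$
By (i) and (iii), $\mathrm{TV}(P_{r_*,\beta_0},P_{r',\beta'})\le0.1$ for small $c$. Under $P_{r_*,\beta_0}$, a valid confidence set therefore contains both $\beta_0$ and $\beta'$ with probability at least $0.8$. ∎

## 10. Proof of Theorem 4

Normalize as in Section 9, so that $\nu=s/\sqrt{1+s^2}$. The argument parallels sparse-mixture detection (Donoho and Jin, 2004; Cai, Jeng and Jin, 2011). Lemma 8(i) handles the dependence between rows.

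**Lower bound.** Let $\lambda=2n^{\zeta-1}$. Under $P_{1-\lambda,\beta}$ we have $n^\zeta\le k\le n/2$ with probability tending to one, because a uniform permutation of $I$ has one fixed point on average.

Since $\zeta<\zeta_*$, we can choose $q$ with
$$\frac1{1-\zeta}<q<\min\Big(2,\frac1\nu\Big).$$
The density of $Q_{1-\lambda,\beta}$ relative to $Q_{1,\beta}$ is $1+\lambda(f_\beta^{-1}-1)$. Since $q\nu<1$, the bound (12) gives
$$\mathbb E_{Q_{1,\beta}}f_\beta^{-q}=\mathbb E_{Q_0}f_\beta^{1-q}<\infty.$$
For $h\ge-1$ we have $(\sqrt{1+h}-1)^2\le|h|^q$. So the squared Hellinger distance between $Q_{1-\lambda,\beta}^n$ and the null law is $O(n\lambda^q)=o(1)$.

A rejection event with vanishing null probability thus has vanishing probability under $Q^n_{1-\lambda,\beta}$. By Lemma 8(i), it also has vanishing probability under $P_{1-\lambda,\beta}$.

**Upper bound.** Combine two tests, each of level $\alpha/2$.

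The first rejects if $\mathcal J_{\alpha/2}$ has no point with $k'=0$. By Theorem 3, its power tends to one whenever $k/\sqrt n\to\infty$ and $k\le n/2$. It remains to treat $\zeta>1-\nu$ and $n^\zeta\le k\le n^{2/3}$.

The second is Wilks's outlier test. It rejects when the largest squared sample Mahalanobis distance among the rows $(X_i,Y_i)$ exceeds its null quantile. By affine invariance, this quantile is the same for all Gaussian models. It equals $(2+o(1))\log n$.

Since $k=o(n)$, the sample mean and covariance converge to those of a correct pair. The linear functional
$$\frac{X^\top\beta/\nu-Y}{\sqrt{2(1-\nu)}}$$
has variance one on correct rows and law $N(0,1/(1-\nu))$ on mismatched rows. By the colouring in Lemma 6, at least $k/3$ of the mismatched rows are mutually independent. The statistic is therefore at least
$$(2-o_P(1))\,\frac{\zeta}{1-\nu}\log n,$$
which exceeds the threshold with probability tending to one. ∎
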